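# Expansion of one-dimensional spinor gases beyond integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a one-dimensional gas leaves its trap, its rescaled density and its momentum distribution approach a common limit. For integrable spinor gases, a stationary phase calculation has identified this limit with the distribution of Bethe rapidities. We prove the convergence without integrability and with explicit errors, for arbitrary masses, statistics and spin-dependent repulsive contact couplings. For $N$ particles of equal mass, with initial rms radius $R$ and largest scattering length $a$, the velocity distribution read from the density at time $t$ lies within Wasserstein distance $[R+(N+2)a/\sqrt3\,]/t$ of its limit. The momentum distribution obeys twice this bound. The power of $t$ and the leading constants in the density bound are optimal. The estimate survives the thermodynamic limit and extends to repulsive finite-range and dipolar interactions.

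## I. Introduction

Expansion along the axis of a tube is the standard way to measure the rapidities of a one-dimensional (1D) gas. For impenetrable bosons the momentum distribution evolves into that of trapped free fermions [1], an effect that has been observed [2]. At finite coupling the Lieb-Liniger gas approaches its rapidity distribution [3,4]. For spinor gases, dynamical fermionization was first derived at infinite repulsion [5]. Pâțu and Aupetit-Diallo [6] then treated every integrable spinor gas with repulsive contact interactions. They found that the quasimomentum distribution $g(k)$ of the trapped state fixes both the asymptotic density and the asymptotic momentum distribution.

The argument of Ref. [6] uses Bethe wavefunctions, so it requires equal masses and a spin-independent coupling. These conditions fail for mass-imbalanced mixtures, for generic spin-1 gases, and for the dipolar gases in which rapidity measurements are performed [7]. The argument also takes $t\to\infty$ at fixed $N$ with no error estimate, whereas $g(k)$ is afterwards evaluated at large $N$. Mathematical scattering theory proves asymptotic completeness for wide classes of repulsive [8] and short-range [9] interactions. Those theorems also concern fixed $N$, and they do not say how long the gas must expand.

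In this article we remove the integrability assumption and obtain errors that are uniform in $N$ at fixed density. We show that the bound on the density is optimal, and we obtain the limit of each spin component. The result of Ref. [6] follows as a special case. To our knowledge, no such uniform estimate was previously available.

The proof combines the pseudoconformal law [10] with a virial inequality for a sum of pair weights. Inequalities of this type go back to Morawetz and Lavine [8]. They are known for the 1D nonlinear Schrödinger equation [11] and for many bosons in three dimensions [12]. For a correlated 1D state, the usual weight $|r|$ produces a term of indefinite sign. The new ingredient is the weight $r^2/(a+|r|)$, which gives positivity with the sharp constant.

## II. Model and quench protocol

We set $\hbar=1$ and consider $N\ge2$ particles with masses $m_j$, each with finitely many spin states. The trap is removed at $t=0$, after which

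$$
H=\sum_j\frac{p_j^2}{2m_j}+\sum_{i<j}\big[\mathfrak g_{ij}\,\delta(x_{ij})+U_{ij}(x_{ij})\big],\qquad x_{ij}=x_i-x_j. \tag{1}
$$

Here $\mathfrak g_{ij}$ is a Hermitian matrix acting on the spins of particles $i$ and $j$. The Hamiltonian is defined by its quadratic form on the Sobolev space $H^1$. We write $M=\sum_jm_j$, $m=\min_jm_j$ and $\mu_{ij}=m_im_j/(m_i+m_j)$.

In Secs. III and IV we take $U_{ij}=0$ and $\mathfrak g_{ij}$ positive definite, with lowest eigenvalue $\mathfrak g_{ij}^{\min}$. The largest 1D scattering length, in absolute value, is

$$
a=\max_{i<j}\frac1{\mu_{ij}\,\mathfrak g_{ij}^{\min}}. \tag{2}
$$

In the models of Ref. [6], $a=2/c$ with $c=m\mathfrak g$. Bose or Fermi statistics is imposed by restricting to an invariant subspace. Spin channels that the statistics forbids at contact can be given arbitrarily large couplings, so they do not enter Eq. (2).

The initial state $\psi_0$ is any normalized state with finite energy $E=\langle H\rangle$ and finite radius $R$. We define

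$$
I(t)=\sum_jm_j\langle x_j^2\rangle_t,\qquad R^2=\frac{I(0)}M,\qquad \bar v^2=\frac{2E}M. \tag{3}
$$

Ground states of power-law traps are included. So are mixed states with finite $E$ and $R$: purification adds a spectator index, on which none of our estimates depends.

We describe positions and momenta by two normalized amplitudes in velocity space,

$$
\begin{aligned}
\chi_t(\boldsymbol v)&=t^{N/2}e^{-it\sum_jm_jv_j^2/2}\,\psi_t(t\boldsymbol v),\\
\xi_t(\boldsymbol v)&=e^{-i\pi N/4}\Big(\prod_jm_j\Big)^{1/2}e^{it\sum_jm_jv_j^2/2}\,\hat\psi_t(m_1v_1,\dots,m_Nv_N),
\end{aligned} \tag{4}
$$

where $\hat\psi$ is the unitary Fourier transform. Choose particle $j$ with probability $m_j/M$. Let $P_t(v)$ and $\Pi_t(v)$ be the resulting distributions of $v_j$ under $|\chi_t|^2$ and $|\xi_t|^2$. For equal masses they are the rescaled density and momentum distribution,

$$
P_t(v)=\frac tN\,\rho(vt,t),\qquad \Pi_t(v)=\frac mN\,n(mv,t). \tag{5}
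$$

We compare distributions in the quadratic Wasserstein distance $W$, the smallest rms displacement that transports one into the other. In particular, $W$ is at least the difference of their rms velocities.

## III. The case of contact interactions

Define

$$
d=\frac am\left[\frac{M^3-\sum_jm_j^3}{3M}\right]^{1/2},\qquad \eta=\frac{a^2}{mM}\sum_{i<j}m_im_j,\qquad
\ell=\frac d2+\left[\Big(R+\frac d2\Big)^2+\eta\right]^{1/2}. \tag{6}
$$

Since $d\le aM/(\sqrt3\,m)$ and $\eta\le a^2M/(2m)$, we have

$$
\ell\le R+\Big(\frac Mm+2\Big)\frac a{\sqrt3}. \tag{7}
$$

For equal masses $M/m=N$ and $d=a\sqrt{(N^2-1)/3}$.

**Theorem 1.** *There is a normalized amplitude $b(\boldsymbol v)$, with one-body distribution $P_\infty$, such that for every $t>0$*

$$
W(P_t,P_\infty)\le\frac\ell t,\qquad W(\Pi_t,P_\infty)\le\frac{2\ell}t, \tag{8}
$$

$$
\|\chi_t-b\|,\ \|\xi_t-b\|\le6\ell\sqrt{M/t}. \tag{9}
$$

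*The amplitude $b$ vanishes whenever two velocities coincide, and*

$$
\sum_j\frac{\|\partial_jb\|^2}{m_j}\le M\ell^2. \tag{10}
$$

*The functions $P_t$ and $\Pi_t$ converge to $P_\infty$ uniformly in $v$, and so does the contribution of each spin component.*

*If the $\mathfrak g_{ij}$ are diagonal in the spin basis, Eq. (8) also holds with $W$ replaced by $[\sum_\alpha(M_\alpha/M)W_\alpha^2]^{1/2}$. Here $\alpha$ labels species and spin, $M_\alpha$ is the mean mass in that component, and $W_\alpha$ compares its normalized distributions.*

Equation (9) gives convergence of all joint distributions of positions or momenta and spins. Its constant grows with $N$ faster than that of Eq. (8), which is the estimate relevant to large systems.

The theorem rests on one bound. Let $V(t)\ge0$ be the interaction energy, and set

$$
G(t)=\sum_jm_j\Big\|\Big(x_j-\frac{tp_j}{m_j}\Big)\psi_t\Big\|^2,\qquad
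F(t)=G(t)+2t^2V(t)=I-tI'+2t^2E. \tag{11}
$$

We will show that

$$
F(t)\le M\ell^2\qquad\text{for all }t\ge0. \tag{12}
$$

Appendix B derives Theorem 1 from this inequality.

The virial identity of Appendix A gives $I''=4E-2V$, and hence the pseudoconformal law

$$
F'=2tV. \tag{13}
$$

To control the right side, introduce

$$
u(r)=1+\frac{|r|}a,\qquad \phi(r)=\frac{r^2}{a+|r|},\qquad \Phi=\sum_{i<j}m_im_j\,\phi(x_{ij}),\qquad J(t)=\langle\Phi\rangle_t.
$$

The function $u$ is the zero-energy scattering solution for scattering length $a$. Direct differentiation gives

$$
\phi'=\operatorname{sgn}(r)\,(1-u^{-2}),\qquad \phi''=\frac2{au^3},\qquad 0\le r\phi'-\phi\le a. \tag{14}
$$

Because $\phi$ is convex, all three-body terms in $J''$ are nonnegative. Dropping them gives (Appendix A)

$$
J''\ge\sum_{i<j}\frac{m_i+m_j}{\mu_{ij}}\int q_{ij}[\psi_t]. \tag{15}
$$

The form $q_{ij}$ acts in the coordinate $r=x_{ij}$. The integral runs over the center of mass of the pair and all other coordinates. Omitting the pair indices,

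$$
q[f]=\int\Big[\phi''|f'|^2+\tfrac14\phi'''\,(|f|^2)'\Big]dr+\frac{2\mu}a\,f(0)^\dagger\mathfrak g f(0). \tag{16}
$$

The reason for our choice of $\phi$ is the identity, valid for $r\ne0$,

$$
\phi''|f'|^2+\tfrac14\phi'''\,(|f|^2)'=\frac2{au}\Big|\Big(\frac fu\Big)'\Big|^2+\frac{\operatorname{sgn}r}{2a^2}\Big(\frac{|f|^2}{u^4}\Big)'.
$$

Integrating over both half-lines, we find

$$
q[f]=K-\frac{|f(0)|^2}{a^2}+\frac{2\mu}a\,f(0)^\dagger\mathfrak g f(0),\qquad K=\int\frac2{au}\Big|\Big(\frac fu\Big)'\Big|^2dr. \tag{17}
$$

Since $\mu\mathfrak g\ge1/a$, it follows that $q[f]\ge(\mu/a)f(0)^\dagger\mathfrak g f(0)$. Together with $m_i+m_j\ge2m$, Eq. (15) now yields $2V\le(a/m)J''$. Equation (13) becomes

$$
F'\le\frac am\,tJ''=\frac am\,(tJ'-J)'. \tag{18}
$$

It remains to bound $tJ'-J$ in terms of $F$. Let

$$
X_i=\frac{\partial_i\Phi}{m_i}=\sum_km_ks_{ik},\qquad s_{ik}=\phi'(x_{ik})=-s_{ki}\in[-1,1].
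$$

Then

$$
\sum_im_iX_i^2=\sum_{i\ne k}m_im_k^2s_{ik}^2+2\sum_{i<k<l}m_im_km_l\,(s_{ik}s_{il}+s_{ki}s_{kl}+s_{li}s_{lk}).
$$

The bracket is affine in each of its three variables, and it equals $1$ or $-3$ at the corners of the cube. It is therefore at most $1$, so

$$
\sum_im_iX_i^2\le S^2:=\frac13\Big(M^3-\sum_jm_j^3\Big).
$$

Using $J'=\sum_j\operatorname{Re}\langle X_j\psi_t,p_j\psi_t\rangle$, the Cauchy-Schwarz inequality and Eq. (14), we obtain

$$
\begin{aligned}
tJ'-J&=\sum_jm_j\operatorname{Re}\Big\langle X_j\psi_t,\Big(\frac{tp_j}{m_j}-x_j\Big)\psi_t\Big\rangle+\langle\boldsymbol x\cdot\nabla\Phi-\Phi\rangle_t\\
&\le S\sqrt{F(t)}+a\sum_{i<j}m_im_j.
\end{aligned}
$$

Similarly, $J(0)\le\langle\boldsymbol x\cdot\nabla\Phi\rangle_0\le S\sqrt{F(0)}$, with $F(0)=MR^2$. Integrating Eq. (18) and writing $y=\sqrt{F(t)/M}$ gives

$$
y^2-R^2\le d\,(y+R)+\eta. \tag{19}
$$

The larger root of this quadratic is $\ell$, which proves Eq. (12).

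## IV. Analytical results

*Integrable gases.* For equal masses define $g(k)=(N/m)P_\infty(k/m)$. When the coupling is also spin independent, Appendix C shows that $b$ is the overlap of $\psi_0$ with the outgoing Bethe states. Hence $g$ is the quasimomentum distribution of Ref. [6]. Theorem 1 then gives, uniformly in $k$,

$$
n(k,t)\to g(k),\qquad \frac tm\,\rho\Big(\frac{kt}m,t\Big)\to g(k). \tag{20}
$$

These are the asymptotic formulas of Ref. [6], now with the errors (8) and with a limit for each spin component.

*Optimality.* The exponent in the density bound cannot be improved for interacting equilibrium states. A stationary state of the trap has $I'(0)=0$. Moreover $\int_0^\infty V\,dt$ is finite, by Eqs. (12) and (13) and $V\le E$. Integrating $I''=4E-2V$ gives

$$
I(t)=2Et^2-2t\int_0^\infty V\,dt+o(t).
$$

The rms velocity of $P_t$ is $\sqrt{I/M}/t$. By Eq. (8), that of $P_\infty$ is therefore $\bar v$. Comparing the two,

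$$
\liminf_{t\to\infty}\,t\,W(P_t,P_\infty)\ge\frac1{M\bar v}\int_0^\infty V\,dt, \tag{21}
$$

which is positive whenever $V(0)>0$.

The constants are optimal as well. For every $N$ and every $\varepsilon>0$, Appendix C constructs Lieb-Liniger states with arbitrarily large $R$ such that

$$
\liminf_{t\to\infty}\,t\,W(P_t,P_\infty)\ge R+d-\varepsilon. \tag{22}
$$

Since $\ell-R\to d$ as $R\to\infty$, these states asymptotically attain the first bound in Eq. (8).

*Thermodynamic limit.* Let $N\to\infty$ with masses and couplings fixed, $R=O(N)$ and $\bar v=O(1)$. At time $t=\tau N$ both errors in Eq. (8) are at most $C/\tau$, with $C$ independent of $N$.

Suppose that $P_{\tau N}$ converges weakly to a profile $\mathcal P_\tau$ for every $\tau$. The distributions $P_\infty$ have bounded second moments, so they have weak limit points. By lower semicontinuity of $W$, each limit point lies within $C/\tau$ of $\mathcal P_\tau$ for all $\tau$. Therefore $P_\infty$ converges, and its limit is $\lim_{\tau\to\infty}\mathcal P_\tau$. Whenever the hydrodynamic limit exists, it thus commutes with the limit of long expansion.

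*Weak coupling.* The ratio $Na/R$ is of order $1/\gamma$, where $\gamma$ is the coupling divided by the density, so $\ell$ is large for weak interactions. A second bound covers this regime.

Equation (13) gives $(F/t)'=-G/t^2$, and hence $\int_t^\infty G(s)s^{-2}ds\le F(t)/t$. Applying the Cauchy-Schwarz inequality to Eq. (B3), we may replace $\ell$ in Eq. (8) by $\sqrt{F(t)/M}$. Next, $V\le E$ gives $F\le MR^2+Et^2$, so $F\le2MR^2$ at $t=\sqrt2\,t_e$, where $t_e=R/\bar v$. Since $F/t$ is nonincreasing,

$$
W(P_t,P_\infty),\ \tfrac12W(\Pi_t,P_\infty)\le2^{1/4}\,\bar v\,\sqrt{t_e/t},\qquad t\ge\sqrt2\,t_e. \tag{23}
$$

No coupling constant and no factor of $N$ appears. Reference [4] estimated the expansion time of the Lieb-Liniger gas as its size divided by a characteristic velocity. Equation (23) proves that such a time suffices for every repulsive contact gas.

*Fermionization.* For equal masses, regard $b$ as a normalized function of $\boldsymbol k=m\boldsymbol v$. Average $|b|^2$ over permutations of the momenta, take the square root, and multiply by $\prod_{i<j}\operatorname{sgn}(k_i-k_j)$, as in Girardeau's mapping [13]. Because $b$ vanishes at coincident momenta, the result is an antisymmetric function $B\in H^1$. Its one-body density is $g$, and $\|\nabla B\|\le\|\nabla b\|$.

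The 1D Lieb-Thirring inequality, with the constant of Eden and Foias [14], states that $\int g^3\,dk\le\|\nabla B\|^2$. Equation (10) then gives

$$
\int g(k)^3\,dk\le N\ell^2. \tag{24}
$$

By Hölder's inequality, a momentum window of width $\Delta k$ holds at most a fraction $(\ell\Delta k/N)^{2/3}$ of the atoms. When $\ell=O(N)$, no condensate peak survives the expansion, whether or not the gas is integrable.

## V. General case

We now allow scalar potentials $U_{ij}$ that are even, $C^1$ and nonincreasing on $[0,\infty)$, and vanish at infinity. We assume that $rU_{ij}'$ is bounded and that

$$
\int[Z_{ij}(r)]_+\,(1+|r|)^4\,dr<\infty,\qquad Z_{ij}=2U_{ij}+rU_{ij}'. \tag{25}
$$

Finite-range potentials satisfy Eq. (25). So does the repulsive quasi-1D dipolar potential, whose $|r|^{-3}$ tail makes $Z$ negative at large distance. We require $\mathfrak g_{ij}\ge0$, and for each pair either $\mathfrak g_{ij}>0$ or $U_{ij}\not\equiv0$. The masses and interactions come from a finite list that does not depend on $N$.

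**Theorem 2.** *Theorem 1 remains true with $a$ in Eqs. (6) and (7) replaced by a length $a_*$ that depends only on this list.*

*Proof.* We treat $a$ in $\phi$ as a parameter. By Appendix A, Eq. (13) becomes

$$
F'=2t\sum_{i<j}\langle\mathfrak g_{ij}\delta(x_{ij})+Z_{ij}\rangle,
$$

and Eq. (15) holds with $\mu\int|\phi'U'||f|^2dr$ added to $q[f]$. It suffices to find $a_*\ge a$ such that, for every pair,

$$
\mu\Big[f(0)^\dagger\mathfrak g f(0)+\int Z|f|^2dr\Big]\le a_*\,q[f]. \tag{26}
$$

Indeed, Eqs. (18) and (19) then follow with $a_*$ in place of $a$, and Appendix B applies unchanged.

For pairs with $U=0$, Eq. (26) was proved in Sec. III, provided $a\ge1/(\mu\mathfrak g^{\min})$. Suppose that $U\not\equiv0$. The Cauchy-Schwarz inequality gives

$$
\Big|\frac{f(r)}{u(r)}-f(0)\Big|^2\le\frac{a^2}4\,(u^2-1)\,K. \tag{27}
$$

For $|r|\le a/5$ we have $u^2-1<1/2$, and therefore

$$
\frac{2|f(0)|^2}{a^2}\le\frac{4|f(r)|^2}{a^2}+\frac K2. \tag{28}
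$$

Let $\nu_a=\mu\int_{|r|\le a/5}|\phi'U'|\,dr$. Since $a\phi'(r)\to2r$ as $a\to\infty$, Fatou's lemma gives $\liminf_{a\to\infty}a\nu_a>0$. We fix $a$ so large that $\nu_a\ge4/a^2$ for all such pairs.

Average Eq. (28) over $|r|\le a/5$ with weight $|\phi'U'|$ and insert the result in Eq. (17), including the added term. This gives

$$
q[f]\ge\frac K2+\frac{|f(0)|^2}{a^2}+\frac{2\mu}a\,f(0)^\dagger\mathfrak g f(0).
$$

Equation (27) now implies $|f(r)|^2\le a^2u^4q[f]$ for all $r$. Thus Eq. (26) holds with

$$
a_*=a+\max_{i<j}\,\mu_{ij}a^2\int[Z_{ij}]_+u^4\,dr.\qquad\square
$$

The conclusions of Sec. IV on the thermodynamic limit and on fermionization carry over to this case.

## VI. Conclusions

We have proved that the density and momentum distribution of an expanding repulsive 1D gas approach one limit, with an error of order $(R+Na)/t$ at most. Neither equal masses, spin symmetry nor zero range is needed. For contact interactions the density bound is optimal, and in the integrable case the limit is the rapidity distribution.

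We have not computed the limit for nonintegrable gases, nor proved the local density approximation used for it in Refs. [4,6]. We do not claim that the momentum bound is optimal. With spin-changing collisions each component converges, but our uniform rate applies only to their sum.

## Appendix A: Derivation of the virial identities

We include $U_{ij}$ throughout and denote the quadratic form of $H$ by $\mathfrak h$. The solution $\psi_t$ is continuous in $H^1$ and continuously differentiable in $H^{-1}$. For a bounded Lipschitz function $\theta$,

$$
\frac d{dt}\langle\theta\rangle=\sum_j\frac1{m_j}\operatorname{Re}\langle(\partial_j\theta)\psi_t,p_j\psi_t\rangle.
$$

Apply this to truncations of $\sum_jm_jx_j^2$ and of $\Phi$, and use the energy bound. It follows that $I(t)$ stays finite, that $I'=2A_{\boldsymbol x}$ and that $J'=A_X$, where

$$
A_Y=\sum_j\operatorname{Re}\langle Y_j\psi_t,p_j\psi_t\rangle.
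$$

### 1. The general identity

For $Y=\boldsymbol x$ or $Y=X$,

$$
\begin{aligned}
A_Y'={}&\sum_{j,k}\frac1{m_j}\int\partial_jY_k\,\operatorname{Re}(\partial_j\psi^\dagger\partial_k\psi)+\sum_j\frac1{4m_j}\int\partial_j(\operatorname{div}Y)\,\partial_j|\psi|^2\\
&+\sum_{i<j}\big\langle\sigma_{ij}\,\mathfrak g_{ij}\delta(x_{ij})-(Y_i-Y_j)U_{ij}'\big\rangle,
\end{aligned} \tag{A1}
$$

where $\sigma_{ij}=\partial_i(Y_i-Y_j)$.

*Proof.* Both fields have bounded Lipschitz derivatives, are smooth in each ordering sector, and satisfy $Y_i=Y_j$ when $x_i=x_j$. Their flow $\Lambda_s$ therefore preserves the sectors and the coincidence planes. The unitary maps

$$
T_sf=(\det D\Lambda_s)^{1/2}f\circ\Lambda_s
$$

are bounded on $H^1$, uniformly for $|s|\le1$.

Put $\mathfrak h_s(f,f')=\mathfrak h(T_sf,T_sf')$ and change variables to $\boldsymbol y=\Lambda_s\boldsymbol x$. To first order in $s$, the terms of the form change as follows:

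$$
\begin{aligned}
\partial_jf&\to\partial_jf+s\sum_k\partial_jY_k\,\partial_kf+\frac s2\,(\partial_j\operatorname{div}Y)f,\\
\delta(y_{ij})&\to(1+s\sigma_{ij})\,\delta(y_{ij}),\\
U_{ij}&\to U_{ij}-s\,(Y_i-Y_j)U_{ij}'.
\end{aligned}
$$

The coefficients of $(\mathfrak h_s-\mathfrak h)/s$ are uniformly bounded. For the last term this uses $|Y_i-Y_j|\le C|x_{ij}|$ and the boundedness of $rU'$. They converge almost everywhere to the coefficients of the form $\dot{\mathfrak h}$ on the right of Eq. (A1). By dominated convergence, $(\mathfrak h_s-\mathfrak h)(\cdot,\psi)/s\to\dot{\mathfrak h}(\cdot,\psi)$ in $H^{-1}$ for each $\psi\in H^1$.

The Schrödinger equation gives

$$
i\frac d{dt}\langle\psi_t,T_s\psi_t\rangle=(\mathfrak h-\mathfrak h_s)(T_{-s}\psi_t,\psi_t).
$$

Integrate in time, divide by $s$ and let $s\to0$. On the left, $\langle\psi_t,(T_s-1)\psi_t\rangle/s\to iA_Y$, because $\psi_t\in H^1$ has a finite second moment. On the right, $T_{-s}\psi_t\to\psi_t$ weakly in $H^1$, and the energy dominates the integrand. This proves Eq. (A1). $\square$

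### 2. The two applications

For $Y=\boldsymbol x$, Eq. (A1) gives

$$
I''=4E-2\sum_{i<j}\langle\mathfrak g_{ij}\delta(x_{ij})+Z_{ij}\rangle.
$$

The formulas for $F'$ follow from $F'=t(4E-I'')$.

For $Y=X$, the first line of Eq. (A1) is linear in $Y$ and splits into pairs. The field of the pair $(i,j)$ has components $Y_i=m_j\phi'(x_{ij})$ and $Y_j=-m_i\phi'(x_{ij})$. With $\partial_r=\mu_{ij}(\partial_i/m_i-\partial_j/m_j)$, it contributes

$$
\frac{m_i+m_j}{\mu_{ij}}\int\Big[\phi''|\partial_r\psi|^2+\tfrac14\phi'''\,\partial_r|\psi|^2\Big].
$$

In the second line we use convexity of $\phi$. On the plane $x_i=x_j$,

$$
\sigma_{ij}=(m_i+m_j)\phi''(0)+\sum_{k\ne i,j}m_k\phi''(x_{ik})\ge\frac{2(m_i+m_j)}a.
$$

For $x_i>x_j$,

$$
X_i-X_j=(m_i+m_j)\phi'(x_{ij})+\sum_{k\ne i,j}m_k\big[\phi'(x_{ik})-\phi'(x_{jk})\big]\ge(m_i+m_j)\phi'(x_{ij}).
$$

Since $\mathfrak g_{ij}\ge0$ and $rU_{ij}'\le0$, these inequalities give Eq. (15) and its extension in Sec. V.

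## Appendix B: Derivation of the asymptotic density and momentum distribution

We assume $F\le F_*:=M\ell^2$ and continue to allow $U_{ij}\ne0$.

### 1. Asymptotic wavefunction

Substituting Eq. (4) into the Schrödinger equation gives $i\partial_t\langle f,\chi_t\rangle=t^{-2}\mathfrak e_t(f,\chi_t)$, where

$$
\mathfrak e_t(f,f)=\sum_j\frac{\|\partial_jf\|^2}{2m_j}+\sum_{i<j}\big\langle f,[t\,\mathfrak g_{ij}\delta(v_{ij})+t^2U_{ij}(tv_{ij})]f\big\rangle. \tag{B1}
$$

This holds for smooth $f$ of compact support, and by density for all $f\in H^1$. Also,

$$
\sum_j\frac{\|\partial_j\chi_t\|^2}{m_j}=G(t),\qquad \mathfrak e_t(\chi_t,\chi_t)=\frac{F(t)}2. \tag{B2}
$$

We test the equation against an earlier amplitude, following the method of Tsutsumi and Yajima [15]. The forms are nonnegative, and monotonicity of $U_{ij}$ gives $\mathfrak e_t\le(t/s)^2\mathfrak e_s$ for $t\ge s$. Hence $|\partial_t\langle\chi_s,\chi_t\rangle|\le F_*/(2st)$, and

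$$
\|\chi_t-\chi_s\|^2\le\frac{F_*}s\ln\frac ts.
$$

Summing over the times $e^ns$ shows that $\chi_t$ has a limit $b$, with

$$
\|\chi_s-b\|\le\frac{\sqrt{F_*/s}}{1-e^{-1/2}}\le3\sqrt{F_*/s}.
$$

Now evolve $\psi_t$ freely from time $t$ onward. Under this evolution $G$ is constant, and the explicit free propagator shows that the limiting amplitude is $\xi_t$. The same estimate gives $\|\chi_t-\xi_t\|\le3\sqrt{F_*/t}$. This proves Eq. (9). Equation (10) follows from Eq. (B2) by weak lower semicontinuity.

### 2. Vanishing at coincident velocities

If $\mathfrak g_{ij}>0$, Eqs. (B1) and (B2) give $\int\delta(v_{ij})|\chi_t|^2=O(1/t)$.

Otherwise $U_{ij}\ge U_0>0$ on some interval $|r|\le r_0$, and the weight of $|\chi_t|^2$ in the strip $|v_{ij}|\le r_0/t$ is $O(t^{-2})$. Averaging the inequality $|f(0)|^2\le2|f(v)|^2+2|v|\,\|f'\|^2$ over this strip again gives $O(1/t)$.

The trace inequality $\int\delta(v_{ij})|f|^2\le C\|f\|\,\|\nabla f\|$, applied to $f=\chi_t-b$, shows that the traces converge. Thus $b=0$ on $v_i=v_j$.

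### 3. Wasserstein bounds

The probability $|\chi_t|^2$ satisfies a continuity equation with velocity field

$$
w_j=\frac{\operatorname{Im}(\chi_t^\dagger\partial_j\chi_t)}{m_jt^2|\chi_t|^2},\qquad
\int\sum_j\frac{m_j}M\,w_j^2\,|\chi_t|^2\le\frac{G(t)}{Mt^4}.
$$

The Benamou-Brenier bound [16] states that, along a solution of the continuity equation, the Wasserstein distance is at most the time integral of the rms velocity. We apply it with the cost $\sum_j(m_j/M)(v_j-v_j')^2$. Choosing particle $j$ with probability $m_j/M$ turns an $N$-body transport plan into a one-body plan of equal cost. Letting the final time tend to infinity, for the interacting and the free evolution respectively, gives

$$
W(P_t,P_\infty)\le\int_t^\infty\sqrt{\frac{G(s)}M}\,\frac{ds}{s^2},\qquad
W(P_t,\Pi_t)\le\frac1t\sqrt{\frac{G(t)}M}. \tag{B3}
$$

Since $G\le M\ell^2$, Eq. (8) follows.

If the couplings are diagonal in spin, each spin configuration has its own continuity equation. We transport each configuration separately and add the costs by Minkowski's inequality. The resulting plan preserves the component $\alpha$, which proves the last statement of Theorem 1.

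### 4. Uniform convergence

Equation (9) implies that $\sqrt{P_t}$ and $\sqrt{\Pi_t}$ converge to $\sqrt{P_\infty}$ in $L^2$. We have

$$
\|\partial_j\xi_t\|=\|\partial_j\chi_t\|\le\sqrt{m_jF_*}.
$$

By the Cauchy-Schwarz inequality under the marginal integrals, the derivatives of these square roots are bounded in $L^2$. The inequality $\|f\|_\infty^2\le\|f\|\,\|f'\|$ then gives uniform convergence. The same argument applies after projecting on a spin component.

## Appendix C: Derivation of the results for integrable gases

In this Appendix $m_j=1$, $U_{ij}=0$ and $\mathfrak g_{ij}=c$, so that $a=2/c$.

### 1. Identification of the rapidities

We use Yang's solution [17]. For real $\boldsymbol k$ with distinct entries, there are functions satisfying the contact conditions that, in each ordering sector, are combinations of the plane waves $e^{i(\pi\boldsymbol k)\cdot\boldsymbol x}$, $\pi\in S_N$. Call a wave outgoing if $\pi\boldsymbol k$ lies in the sector considered. The $N!$ outgoing amplitudes are arbitrary. They determine all the others through unitary matrices that depend smoothly on $\boldsymbol k$.

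Let $\Psi_{\boldsymbol k}$ have outgoing amplitude $1$ in the sector containing $\boldsymbol k$, and $0$ in the other sectors. Take a smooth spinor-valued $f$ with compact support away from the coincidence planes, and put

$$
f_t=(2\pi)^{-N/2}\int f(\boldsymbol k)\,e^{-it|\boldsymbol k|^2/2}\,\Psi_{\boldsymbol k}\,d\boldsymbol k.
$$

This function decays rapidly in each sector and obeys the contact conditions, so it solves the Schrödinger equation.

A free packet whose velocities lie in a compact subset of one open sector is $O((t+|\boldsymbol x|)^{-n})$ outside that sector, for every $n$. This follows by repeated integration by parts. Hence only outgoing waves survive as $t\to\infty$. More precisely, $f_t$ differs from the free packet with Fourier amplitude $f$ by $O(t^{-n})$, in $L^2$ with any polynomial weight.

The limiting amplitude of $f_t$ is therefore $e^{-i\pi N/4}f$. Since $\langle f_t,\psi_t\rangle$ is constant in time,

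$$
b(\boldsymbol k)=e^{-i\pi N/4}(2\pi)^{-N/2}\int\Psi_{\boldsymbol k}^*(\boldsymbol x)\,\psi_0(\boldsymbol x)\,d\boldsymbol x
$$

in the sense of distributions. The equality $\|b\|=1$ is the completeness relation, which we did not need to assume.

The spin rapidities of Ref. [6] label an orthonormal basis of the Bethe states with a given set $\{k_j\}$. The sum of squared overlaps does not depend on that basis. Thus the one-body density of $|b|^2$ is the function $g(k)$ defined there.

### 2. States attaining the bound

For spinless bosons [18], the outgoing and incoming amplitudes differ, up to a constant sign, by the phase $e^{i\Theta}$, with

$$
\Theta=\sum_{i<j}2\arctan\frac{a|k_i-k_j|}2.
$$

Take a packet as above whose incoming amplitude $f$ is real, symmetric and normalized. Write $f_-=f$ and $f_+=e^{i\Theta}f$. The preceding estimate, applied in both time directions, gives

$$
I(t)=\|(t\boldsymbol k+i\nabla)f_\pm\|^2+o(1),\qquad t\to\pm\infty.
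$$

Put $\bar k=\|\boldsymbol kf\|$ and $\beta=\int f^2\,\boldsymbol k\cdot\nabla\Theta\,d\boldsymbol k$. Then, for large positive $T$ and $t$,

$$
\sqrt{I(-T)}=\bar kT+O(1/T),\qquad \sqrt{I(t)}=\bar kt-\beta/\bar k+O(1/t).
$$

Use the packet at time $-T$ as the initial state, so that $\sqrt N R=\bar kT+O(1/T)$. After a further time $t$, the rms velocity of $P_t$ is $\sqrt{I(t-T)/N}/t$, while that of $P_\infty$ is $\bar k/\sqrt N$. Comparing them,

$$
\liminf_{t\to\infty}\,t\,W(P_t,P_\infty)\ge R+\frac\beta{\bar k\sqrt N}-O(1/T).
$$

Finally, concentrate $f$ near the permutations of $k_j=\lambda(2j-N-1)$ and take $\lambda$ small. At these points

$$
\boldsymbol k\cdot\nabla\Theta=\frac{a\lambda N(N^2-1)}3\,\big[1+O(\lambda^2)\big],\qquad |\boldsymbol k|^2=\frac{\lambda^2N(N^2-1)}3.
$$

Hence $\beta/(\bar k\sqrt N)$ can be made arbitrarily close to $a\sqrt{(N^2-1)/3}=d$. Taking $T$ large proves Eq. (22).
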